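# Spin–charge factorization and universal entanglement crossover in the two-component Bose–Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-component Bose–Hubbard chain at filling two, which simulates a ferromagnetic spin-1 chain. At equal intra- and interspecies interactions we factorize its entanglement spectrum exactly into charge and spin parts. At fixed, sufficiently strong coupling we then determine the entanglement entropy, including the constant term, throughout the easy-plane window where the anisotropy scales as the inverse square of the length. Apart from a charge constant, both models follow one explicit scaling function. These results correct the earlier conclusion that the simulator loses universality near the isotropic point.

## Introduction

Two bosonic species in a deep optical lattice realize a Heisenberg ferromagnet through superexchange [1]. The mapping is perturbative in the ratio $t/U$ of tunneling to repulsion, and the spin model is gapless. It is therefore not obvious that universal entanglement properties survive in long chains at finite $U$. Morera, Polls and Juliá-Díaz [2] examined this question using DMRG and a first-order wave operator. At the isotropic point they reported an entropy $(1/2-A/U^2)\log L$ and an entanglement gap that stays open. They also reported nonuniversal scaling near that point.

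For the isotropic spin model, the entanglement spectrum and the law $\frac12\log L$ are known exactly [3]. The crossover away from isotropy has been studied numerically [4]. Bogoliubov theory has been applied to spatial entanglement [5], and finite-size energies are known for XXZ chains with anisotropy of order $L^{-2}$ [6]. Rigorous spin-wave results cover free energies and few-magnon dynamics [7]. The bosonic area law of Ref. [8] needs a spectral gap, which is absent here.

In this article we show that the simulator is faithful. At the isotropic point $A=0$, and at strong coupling the entanglement gap equals that of the spin model for every even length. Our main result is the crossover function, proved at finite $U$ and without an occupation cutoff. We know of no earlier derivation of this function, even for the spin chain.

## Model

On an open chain of even length $L$, with $N_A=N_B=L$ and $N=2L$, consider

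$$H=-t\sum_{i,\alpha=A,B}(b^\dagger_{i\alpha}b_{i+1,\alpha}+{\rm h.c.})+\frac U2\sum_{i,\alpha}n_{i\alpha}(n_{i\alpha}-1)+U_{AB}\sum_i n_{iA}n_{iB},\tag{1}$$

with $t>0$ and $D=U-U_{AB}\ge0$. The simulated spin-1 model, taken at zero magnetization, is

$$H_{\rm spin}=-J\sum_i\mathbf S_i\cdot\mathbf S_{i+1}+D\sum_i(S_i^z)^2,\qquad J=4t^2/U.\tag{2}$$

The half-chain Schmidt weights of the ground state are written $e^{-\xi}$, and $S_E=\sum\xi e^{-\xi}$.

Let $H_c=H_t+H_U$ be the single-component model with $N$ bosons, hopping $H_t$, and $H_U=\frac U2\sum_i(n_i-2)^2$. Its positive normalized ground state $\Phi(\mathbf n)$ has energy $E_c$, entropy $S_c$ and Schmidt weights $\lambda_1\ge\lambda_2\ge\dots$. The Schmidt vector $\alpha$ has $\ell_\alpha$ bosons on the left.

We separate charge and spin by ordering the particles, in the spirit of Ogata and Shiba [9]. Embed each on-site state $|n_A,n_B\rangle$ as a symmetric state of $n_A+n_B$ spins $\frac12$, and number all spins from left to right. Label $j$ has position $x_j(\mathbf n)$ and species $\sigma_j=\pm1$, with $\sum_j\sigma_j=0$. Write states as

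$$\Psi(\mathbf n,\sigma)=\binom NL^{-1/2}\Phi(\mathbf n)f(\mathbf n,\sigma).$$

Expectations $\mathbb E$ and norms of the real functions $f$ refer to the law $\mu=\Phi^2$ times the uniform law of $\sigma$. Let $f^{ab}$ be $f$ with $\sigma_a,\sigma_b$ exchanged. Put $Q_{ab}f=(f-f^{ab})/2$, $Q_j=Q_{j,j+1}$ and $P_j=\mathbf 1(x_j=x_{j+1})$. Physical states are the *admissible* functions, those with $P_jQ_jf=0$ for all $j$.

Define $\mathcal L=\Phi^{-1}(H_c-E_c)\Phi$, so that

$$\mathcal Lf(\mathbf n)=\sum_{\mathbf n'}r(\mathbf n,\mathbf n')[f(\mathbf n)-f(\mathbf n')],\qquad r=|H_t(\mathbf n,\mathbf n')|\,\Phi(\mathbf n')/\Phi(\mathbf n).\tag{3}$$

Set $\mathcal E(f,f')=\langle f,\mathcal Lf'\rangle$ and $\mathcal E(f)=\mathcal E(f,f)$. Since $\|H_t\|\le2tN$ and $-2tN\le E_c\le0$, the mean total jump rate is at most $2tN$, and

$$H_U-2tN\le\mathcal L\le H_U+4tN.\tag{4}$$

Between admissible states, $H_t$ reproduces the hopping in Eq. (1). Indeed, its amplitude $\sqrt{n_i(n_{i+1}+1)}$ is multiplied by the spin overlap $\sqrt{n_{i\alpha}/n_i}\sqrt{(n_{i+1,\alpha}+1)/(n_{i+1}+1)}$. Up to a constant, the energy is therefore

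$$\mathcal E(f)+\frac D2\langle f,Wf\rangle,\qquad W=\sum_{a<b}\big[\mathbf 1(x_a=x_b)(\sigma_a\sigma_b-1)+p_{ab}\big],\tag{5}$$

where $p_{ab}=\mathbb P(x_a=x_b)$ for $a\ne b$, and $p_{aa}=0$.

We use the following standard facts.

- The ordered Schmidt coefficients of two vectors differ in $\ell^2$ by at most the distance between the vectors (Mirsky's inequality [10]).
- For piecewise continuous $\varphi$, the sums $N^{-1/2}\sum_j\varphi(j/N)\sigma_j$ converge jointly, with all moments, to white noise on $[0,1]$ with its spatial mean removed [11].
- With $|\cdot|$ the Euclidean norm,
$$\Big\|\sum_j\alpha_j\sigma_j\Big\|_p\le C_p|\alpha|,\qquad\Big\|\sum_{a<b}\beta_{ab}\sigma_a\sigma_b\Big\|_2\le C|\beta|.\tag{6}$$
The first bound follows from Ref. [11]. The second holds because the Gram matrix of the $\sigma_a\sigma_b$ has bounded absolute row sums.

Constants $C,c>0$ never depend on $L$.

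## Results

**Isotropic point.** The ground state at $D=0$ is known to have maximal pseudospin [12]. This fixes its whole entanglement spectrum.

**Theorem 1.** *For $U_{AB}=U$, on any finite connected lattice, with any bipartition and any $N_A,N_B$, the Schmidt weights are*

$$e^{-\xi_{\alpha,m}}=\lambda_\alpha\,q_{\ell_\alpha}(m),\qquad q_\ell(m)=\binom\ell m\binom{N-\ell}{N_A-m}\Big/\binom N{N_A}.\tag{7}$$

*For the chain (1) and every $U=U_{AB}>2t$,*

$$S_E=S_c+\tfrac12\log L+O(1).\tag{8}$$

*Proof.* The operator $\sum_ib^\dagger_{iB}b_{iA}$ commutes with $H$. Applying it $N_B$ times to $\Phi$ gives an eigenstate with amplitudes $\Phi(\mathbf n)\binom N{N_A}^{-1/2}\prod_i\binom{n_i}{n_{iA}}^{1/2}$. These are positive, so it is the ground state by the Perron–Frobenius theorem.

On either subsystem, map each $\ell$-boson configuration to its normalized symmetric colouring with $m$ bosons of type $A$. These maps are isometries, with orthogonal ranges for different $(\ell,m)$. Applying them to the Schmidt vectors of $\Phi$ gives Eq. (7).

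For Eq. (8), choose a small $s>0$ with $U(1-4s)^2>2t$. Let $\phi$ be a Lipschitz function of $\ell/N$ that equals 1 within distance $s$ of $\{0,1\}$ and vanishes beyond distance $2s$. On its support, convexity gives $H_U\ge UN(1-4s)^2$. Hence $cN\,\mathbb E\phi^2\le\mathcal E(\phi)\le C/N$ by Eqs. (3) and (4). Thus $sN\le\ell\le(1-s)N$ except with probability $O(N^{-2})$. In this range the hypergeometric law $q_\ell$ has entropy $\frac12\log L+O(1)$. ∎

Since $S_c\ge0$, a slope below $\frac12$ is impossible, including at the couplings used in Ref. [2]. The additional parabolic branches found there are real: they are the towers $\ell_\alpha=L\pm1$. Each carries the same $\frac12\log L$ as the main tower, so moving weight into them leaves the slope unchanged.

**Crossover near the isotropic point.** For $g\ge0$ and $l,l'\in\{2,4,6,\dots\}$ define

$$a_k=\sqrt{1+\frac g{k^2}},\qquad\varsigma^2=\frac8{\pi^2}\sum_{k\ \rm odd}\frac1{k^2a_k},\qquad M_{ll'}=\frac{16}{\pi^2\sqrt{a_la_{l'}}}\sum_{k\ \rm odd}\frac{k^2a_k}{(k^2-l^2)(k^2-l'^2)}.$$

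Let $\nu_j$ be the eigenvalues of $M$, and put $\theta_j=(\sqrt{\nu_j}-1)^2/(\sqrt{\nu_j}+1)^2$. The scaling function is

$$\mathcal F(g)=\log\varsigma-\sum_j\Big[\log(1-\theta_j)+\frac{\theta_j\log\theta_j}{1-\theta_j}\Big].\tag{9}$$

**Theorem 2.** *There is a constant $U_0$ such that the following holds for each fixed $U/t\ge U_0$.*

*(i) $S_c$ has a finite limit $S_c^\infty$ as $L\to\infty$, and $S_c^\infty\to0$ as $U/t\to\infty$. At $D=0$ the two lowest entanglement levels differ by exactly $2\log(1+2/L)$.*

*(ii) There are constants $w,J_*>0$, depending only on $t$ and $U$, such that if $wL^2D/(\pi^2J_*)\to g\in[0,\infty)$ as $L\to\infty$, then*

$$\boxed{S_E=\frac12\log\frac{\pi eL}4+S_c^\infty+\mathcal F(g)+o(1).}\tag{10}$$

*If a level $\xi$ is drawn with probability $e^{-\xi}$, then $\xi-\frac12\log(\pi L/4)$ converges in law to*

$$\xi_c+\tfrac12Z^2+\log\varsigma-\sum_j\log\big[(1-\theta_j)\theta_j^{k_j}\big].\tag{11}$$

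*Here $\xi_c$ is drawn from the limiting charge spectrum, $Z$ is standard normal, $\mathbb P(k_j=k)=(1-\theta_j)\theta_j^k$ for $k\ge0$, and all are independent.*

*(iii) Part (ii) holds for the spin chain (2), with $w=1$, $J_*=J$ and no charge term.*

The constant $w$ is the bulk value of $\frac12\mathbb E[n_i(n_i-1)]$. The constant $J_*$ is the diffusion constant of a tagged boson, defined in Eq. (15).

For small $g$ one finds $\mathcal F(g)=-\pi^2g/48+O(g^2|\log g|)$. The charge constant cancels in the diagnostic used in Ref. [2]:

$$S_E(L)-S_E(L/2)\to\tfrac12\log2+\mathcal F(g)-\mathcal F(g/4).$$

The rest of this section proves Theorem 2. We control the charge and spin fluctuations, show that the spin state becomes Gaussian, and then pass to the entropy.

**Charge fluctuations.** We use a space-time contour expansion, as in rigorous studies of the Mott phase [13], together with the exchange of clusters between two copies [14].

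Let $\Omega$ be the state $n_i\equiv2$. Expanding $\langle\Omega|e^{-2\beta H_c}|\Omega\rangle$ in $H_t$ defines a probability measure on paths $\mathbf n(s)$, $|s|\le\beta$. A path has weight $e^{-\int H_Uds}$ times $|H_t(\mathbf n,\mathbf n')|$ for each jump. As $\beta\to\infty$ this becomes the stationary process with rates (3). All bounds below are uniform in $\beta$.

Fix a small $\epsilon$ and cut time into slabs of length $\tau$, where $e^{-U\tau/4}=\epsilon$, with one slab centred at 0. A *cell* is a site times a slab. It is *bad* if $n_i\ne2$ somewhere in it. *Clusters* are connected components of bad cells. A jump makes both of its cells bad. Hence a path is a superposition of paths on its clusters, its weight factorizes, and each cluster is neutral at all times.

Call an observable attached to a site *quasi-local* if it has uniformly bounded moments and lies within $Ce^{-cR}$, in $L^2$, of a fixed function of the clusters meeting the box of radius $R$ around that site at time 0. Put $h_i=\sum_{k\le i}(n_k-2)$.

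**Lemma 1.** *For $U/t\ge U_0$, uniformly in $L$:*

*(a) $\mathcal L$ has a spectral gap.*

*(b) $h_i$, $n_i$ and $2x_j-j$ have exponential tails and are quasi-local.*

*(c) Quasi-local observables have exponentially decaying correlations. Their means converge to translation-invariant limits far from the ends.*

*(d) $\mathbb EP_j\ge c$ for $1\le j<N$.*

*(e) Each $\lambda_\alpha$ converges as $L\to\infty$. Also $\sum_{\alpha>R}\lambda_\alpha\le CR^{-c}$ with absolute constants, and $\lambda_1\to1$ as $U/t\to\infty$.*

*Proof.* Let $z(\Gamma)$ be the total weight of paths with bad set $\Gamma$. Each bad cell either contains a jump or contributes at least $U\tau/2$ to $\int H_U$. So $z(\Gamma)$ is at most $\epsilon^{|\Gamma|}$ times the same sum with couplings $U/2$ and $t'=t/\epsilon^2$.

On any $k$ sites the modified Hamiltonian is at least

$$\sum_i\big[\tfrac U4(n_i-2)^2-2t'n_i\big]\ge-k(4t'+4t'^2/U).$$

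Bounding its propagator slab by slab gives $z(\Gamma)\le(2\epsilon)^{|\Gamma|}$ once $t/U$ is small.

Erasing clusters shows that $\Gamma$ is a union of clusters with probability at most $z(\Gamma)$. A given set $B$ of cells is therefore entirely bad with probability at most

$$(2\epsilon)^{|B|/2}\prod_{x\in B}\Big(1+\sum_{\Gamma\ni x\ \rm connected}(2\epsilon)^{|\Gamma|/2}\Big)\le(2\sqrt{2\epsilon})^{|B|}.$$

Now take two paths with any coupling, and call the components of the union of their bad sets *joint clusters*. If $B$ lies in this union, half of $B$ is bad in one path. Counting connected sets gives

$$\mathbb P(\text{a given cell lies in a joint cluster of size}\ge R)\le\vartheta^R,\tag{12}$$

where $\vartheta\to0$ with $\epsilon$. Exchanging the two paths on joint clusters preserves both the union of the bad sets and the product of the weights.

(a, c) Take two independent paths and exchange the joint clusters meeting $B$. By Eq. (12), functions bounded by 1 of the clusters meeting $B$ and $B'$ have covariance at most $C|B|\vartheta^{{\rm dist}(B,B')}$. For two time slices this bounds the gap below by $\tau^{-1}\log(1/\vartheta)$. The same exchange works between two different chains that contain the $R$-neighbourhood of $B$. Their laws for the clusters meeting $B$ thus differ by at most $C|B|\vartheta^R$. This proves (c).

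(b) By neutrality, only clusters straddling the bond $(i,i+1)$ contribute to $h_i$. Except with probability $C\vartheta^{cR}$, all of them lie within $R$ sites of the bond. They then contain at most $4R$ holes, so $|h_i|\le4R$. Finally, $n_i=2+h_i-h_{i-1}$, and $x_j\le i$ exactly when $2i+h_i\ge j$.

(d) For $j=2i-1$ it suffices that $h_{i-1}=h_i=0$. For $j=2i$, with probability at least $\frac12$ we have $h_{i-1}(0)=0$ and good central cells at $i$ and $i+1$. Insert a jump $i\to i+1$ before time 0 and its reverse afterwards, within the slab. This enforces $P_j=1$ and multiplies the total weight by at least $6t^2(\tau/2)^2e^{-U\tau}$.

(e) We use positivity to convert conditional independence into a low-rank approximation; compare Ref. [15]. Write the configuration at time 0 as $(a,b,b',a')$, where $b$ and $b'$ occupy the $R$ sites on either side of the cut.

Take two paths that share $b$ and are conditionally independent given it. Exchanging the joint clusters that meet the region of $a$ at time 0 preserves their joint law. Except with probability $C\vartheta^{R+1}$, it replaces $a$ by its copy and leaves $b',a'$ unchanged. Together with the mirror argument, this gives

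$$\big\|\mu-\mu(a|b)\,\mu(b,b')\,\mu(a'|b')\big\|_{\ell^1}\le C\vartheta^{R+1}.$$

The square root of the product has the same Schmidt coefficients as the matrix $\sqrt{\mu(b,b')}$. By Mirsky's inequality these approximate those of $\Phi$ within $C\vartheta^{(R+1)/2}$. The matrix converges by (b) and (c), so each $\lambda_\alpha$ converges.

Except with probability $Ce^{-cR}$ the window holds at most $5R$ bosons, which allows $e^{CR}$ configurations. This gives the tail bound. Taking $R=0$ gives $\lambda_1\to1$. ∎

Part (e) proves the entropy statements in Theorem 2(i). For the gap, note that $\ell_1=L$ and $q_L(L/2\pm1)\ge cL^{-1/2}$. Every weight (7) with $\alpha>1$ is at most $C(1-\lambda_1)L^{-1/2}$ if $|\ell_\alpha-L|\le L/2$, and at most $C\vartheta^{cL}$ otherwise. For large $U_0$ the two lowest levels therefore have $\alpha=1$. Their weights have ratio $q_L(L/2)/q_L(L/2+1)=(1+2/L)^2$. This proves (i).

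**Spin fluctuations.** For a function $u(\sigma)$ put $\|u\|_*^2=\|u\|^2+N^2\sum_j\|Q_ju\|^2$.

**Lemma 2.** *If $f$ is admissible and $u=\sum_{\mathbf n}\mu(\mathbf n)f(\mathbf n,\cdot)$, then $\|f-u\|^2+\sum_j\|Q_ju\|^2\le C\mathcal E(f)$.*

*Proof.* The charge gap bounds the first term. The projections $Q_j$ with $j$ of one parity commute. Let $f_X,u_X$ be the components on which $Q_j=1$ exactly for $j\in X$, and put $P_X=\sum_{j\in X}P_j$.

Admissibility gives $P_Xf_X=0$, hence $(\mathbb EP_X)u_X=-{\rm Cov}_\mu(P_X,f_X)$. Lemma 1 gives $\mathbb EP_X\ge c|X|$ and ${\rm Var}\,P_X\le C|X|$. Therefore $|X|\,\|u_X\|^2\le C\|f_X-u_X\|^2$. Sum over $X$ and both parities. ∎

Let $e_0=1$, $e_k(s)=\sqrt2\cos[\pi k(s-\frac12)/N]$ and $\eta_k=N^{-1/2}\sum_je_k(j)\sigma_j$, so that $\eta_0=0$. A hat denotes matrix elements in the orthonormal basis $e_k/\sqrt N$.

By Lemma 1, $p_{ab}\le Ce^{-c|a-b|}$, and the row sums of $p$ approach a 2-periodic sequence of mean $w$ in the bulk. Thus

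$$\|p\|_{\rm op}\le C,\qquad\hat p_{kl}\to w\delta_{kl}\quad\text{for fixed }k,l.\tag{13}$$

Put $\bar W=\sum_{a<b}p_{ab}\sigma_a\sigma_b$, the charge average of $W$, and $W_K=\frac w2\sum_{k=0}^K(\eta_k^2-1)$.

**Lemma 3.** *Let $N$ be large, $N/4\le\ell\le3N/4$, and let $\mathsf m$ count the plus signs among the first $\ell$ spins.*

*(a) $\|u\sum_j\alpha_j\sigma_j\|\le C|\alpha|\,\|u\|_*$.*

*(b) For fixed $K$, uniformly in $u,v$: $|\langle u,(\bar W-W_K)v\rangle|\le(CK^{-1/2}+o(1))\|u\|_*\|v\|_*$.*

*(c) $\mathbb E[u^2\mathbf 1(\mathsf m=m)]\le CN^{-1/2}\|u\|_*^2$ for every $m$.*

*(d) For $2\le K\le N/4$, divide the first $\ell$ spins and the remaining spins into $K$ nearly equal intervals each. Then $u$ is within $C\|u\|_*/K$ of a polynomial of degree at most $K^2$ in the interval sums.*

Part (b) is a quadratic-form version of the second-order Boltzmann–Gibbs principle [16].

*Proof.* Normalize $\|u\|_*=1$.

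(a) Let $\Gamma_{ab}=\mathbb E[u^2\sigma_a\sigma_b]$. Define $\Gamma'$ by replacing each diagonal entry with $\Gamma_{a,a+1}$, or with $\Gamma_{N-1,N}$ when $a=N$. For $b\ne a,a+1$,

$$\Gamma'_{a+1,b}-\Gamma'_{ab}=2\,\mathbb E[(Q_au)(\sigma_{a+1}-\sigma_a)\,u\sigma_b].$$

By duality, the squares summed over $b$ are at most $16\|\Gamma\|_{\rm op}\|Q_au\|^2$. Each remaining difference is zero or a sum of two of this type. The discrete Neumann eigenvalues satisfy $4\sin^2(\pi k/2N)\ge4k^2/N^2$, so

$$\sum_{k,l}(k^2+l^2)\hat\Gamma'^{\,2}_{kl}\le C\|\Gamma\|_{\rm op}.$$

Also $|\hat\Gamma'_{kl}-\hat\Gamma_{kl}+\|u\|^2\delta_{kl}|\le2N^{-1/2}\|\Gamma'\|_{\rm HS}$ and $\hat\Gamma_{00}=0$. Hence $\|\Gamma'\|_{\rm HS}\le C(1+\|\Gamma\|_{\rm op}^{1/2})$. Since $\|\Gamma\|_{\rm op}\le1+2\|\Gamma'\|_{\rm HS}$, both norms are bounded.

(b) We have $\langle u,\bar Wu\rangle=\frac12\sum\hat p_{kl}\hat\Gamma'_{kl}$. By Cauchy–Schwarz, terms with $\max(k,l)>K$ contribute at most $C(\sum_{k>K}k^{-2}\sum_l\hat p_{kl}^2)^{1/2}\le CK^{-1/2}$. By Eq. (13) the others give $\langle u,W_Ku\rangle+o(1)$. Polarization gives (b).

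(c) Writing a transposition as a product of adjacent ones gives

$$\|u-u^{ab}\|\le4\sum_{a\le j<b}\|Q_ju\|\le4N^{-1/2}.\tag{14}$$

Let $\phi={\rm sgn}(\mathsf m-m)$ and $a\le\ell<b$. Then

$$2\,\mathbb E[u^2\mathbf 1(\mathsf m=m,\sigma_a\ne\sigma_b)]\le\mathbb E[u^2(\sigma_a-\sigma_b)(\phi-\phi^{ab})]=2\,\mathbb E[u^2(\sigma_a-\sigma_b)\phi]+O(N^{-1/2}).$$

Average over $a,b$. The right side is $O(N^{-1/2})$ by (a). On the left, at least half of the pairs have $\sigma_a\ne\sigma_b$, because the two sides have opposite magnetizations.

(d) Write the total spin of an interval $B$ as $|B|/2-k_B$. Then

$$\sum_{a<b\in B}Q_{ab}=\tfrac12k_B(|B|+1-k_B)\ge|B|k_B/4.$$

The first inequality in Eq. (14) now gives $k_B\le8|B|^2\sum_{j,j+1\in B}Q_j$, a bound of the type used in Ref. [7]. Symmetrizing within the $2K$ intervals therefore changes $u$ by at most $C/K$. So does projecting on $k_{[1,N]}\le K^2$, and the two operations commute.

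Vectors with $k_{[1,N]}=k$ are obtained by lowering states with $k$ reversed spins. They are thus combinations of indicators that $k$ given spins are reversed, which are polynomials of degree $k$. Their symmetrizations are polynomials in the interval sums. ∎

**Renormalized exchange.** Smooth spin functions must be dressed to become admissible. We adapt the corrector method for tagged particles and colour diffusion [17].

Consider families $\phi=(\phi_j(\mathbf n))_{j\le N}$ with $P_j(\phi_{j+1}-\phi_j)=0$, with scalar product $(\phi,\phi')=\sum_j\mathbb E\phi_j\phi'_j$. Let $\Pi$ average over the labels on each site. The operator $\mathcal L_1=\Pi\mathcal L$ is self-adjoint on these families, with form $\sum_j\mathcal E(\phi_j)$. It describes the charge process together with a tag at position $X_s$, which follows each departure from its site $i$ with probability $1/n_i$. Define

$$J_*=\lim_{T\to\infty}J_T,\qquad J_T=\lim_{L\to\infty}\frac{(x,(1-e^{-T\mathcal L_1})x)}{NT}=\lim_{L\to\infty}\frac{\mathbb E(X_T-X_0)^2}{2T}.\tag{15}$$

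During one slab the tag moves within one cluster. A displacement $R$ in time $T$ thus requires a cluster of size at least $R/(T/\tau+2)$ within distance $R$. By Eq. (12), displacements have exponential tails at fixed $T$, and their conditional moments given the charge path are quasi-local. So $J_T$ exists by Lemma 1(c). It is nonincreasing in $T$ by the spectral theorem, so $J_*$ exists.

**Lemma 4.** *We have $J_*>0$. For each $\delta>0$ and large $N$ there are functions $y_j=j+\chi_j$, $\rho_j$ and $\omega_j$ of $\mathbf n$ with*

$$P_j(y_{j+1}-y_j)=0,\quad\omega_j=P_j\omega_j,\quad\omega_0=\omega_N=0,\quad\mathcal Ly_j=\rho_j+\omega_j-\omega_{j-1}.$$

*With $I_j=\mathbb E\omega_j$, they satisfy $\|\chi_j\|_p\le C_{p,\delta}$, $\sum_j\|\omega_j\|^2\le C_\delta N$, and $\sum_j[\|\rho_j\|^2+(I_j-4J_*)^2]\le\delta^2N$.*

*Proof.* Set

$$y=\frac2T\int_0^Te^{-s\mathcal L_1}x\,ds,\qquad\rho=\mathcal L_1y=\frac2T(1-e^{-T\mathcal L_1})x,\qquad\omega_j=\sum_{k\le j}(\mathcal Ly_k-\rho_k).$$

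The identities hold because $\mathcal Ly-\rho$ sums to zero on each site. The moments of $\chi_j$ are bounded by the displacement estimate and Lemma 1(b). Each jump moves one $x_j$ by one step, so $\sum_j\mathcal E(x_j)\le tN$. Since $(1-e^{-s})^2\le s$, we get $(\rho,\rho)\le4tN/T$.

Only the two jumps that remove a boson from site $x_j$ contribute to $\omega_j$, because all other jumps keep its labels together. Each contributes at most $r(\mathbf n,\mathbf n')$ times the difference of $y(\mathbf n')$ across that bond. Using $\mu(\mathbf n)r^2=|H_t(\mathbf n,\mathbf n')|^2\mu(\mathbf n')$ and the moment bounds gives $\sum_j\|\omega_j\|^2\le C_TN$.

Let $\phi^{(j)}=\Pi\mathbf 1_{\{k>j\}}$. Then $I_j=(\phi^{(j)},\rho)$, and reversibility gives

$$I_j=\frac1T\sum_k\mathbb E_k\big[(\phi^{(j)}(T)-\phi^{(j)}(0))(X_T-X_0)\big],$$

where the tag starts at label $k$. The terms decay exponentially in $|k-j|$. By Lemma 1(c), $I_j$ is bounded and approaches a 2-periodic sequence in the bulk.

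The two values of this sequence differ by $O(T^{-1/2})$, since $I_{j-1}-I_j=\mathbb E\rho_j$. Their mean is $4J_T+O(T^{-1/2})$, since

$$\sum_jI_j=\sum_kk\,\mathbb E\rho_k=(2x,\rho)+O(NT^{-1/2}).$$

Choosing $T$ large gives the last bound of the lemma.

Finally, the spectral theorem gives $(2x,\rho)\ge(y,\rho)=\sum_j\mathcal E(y_j)$. The difference $y_{j+1}-y_j$ vanishes with probability at least $c$. Its squared mean is therefore at most $C$ times its variance, hence at most $C[\mathcal E(y_j)+\mathcal E(y_{j+1})]$. Thus $(2x,\rho)\ge c(\mathbb Ey_N-\mathbb Ey_1)^2/N$. It follows that $J_T\ge c$ independently of $T$. ∎

Let $\mathcal A=\pi^2\sum_{k\ge1}k^2(\eta_k\partial_k-\partial_k^2)$.

**Lemma 5.** *Let $v=F(\eta_1,\dots,\eta_K)$, with $F$ smooth and all derivatives polynomially bounded. For each $\delta>0$ there is an admissible $\tilde v$ with $\|\tilde v-v\|_4=O(1/N)$ such that*

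$$|N^2\mathcal E(f,\tilde v)-4J_*\langle u,\mathcal AF\rangle|\le C_F\delta+o(1)$$

*for all admissible $f$ with $\|f\|^2+N^2\mathcal E(f)\le1$. Here $u$ is as in Lemma 2.*

*Proof.* Define $\tilde v$ by replacing $e_k(j)$ with $e_k(y_j)$ in each $\eta_k$. It is admissible by Lemma 4. Put $d_{kj}=e_k(j+1)-e_k(j)$ and $G_j=\sum_kd_{kj}\partial_kF(\eta)$. Taylor's formula and Eq. (6) give

$$\tilde v=v+N^{-1/2}\sum_jG_j\sigma_j\chi_j+\mathcal R,\qquad\|\mathcal R\|_4=O(N^{-2}),$$

and the middle term is $O(1/N)$ in $L^4$. Equation (4) gives $\mathcal E(\mathcal R)\le CN\|\mathcal R\|_4^2=O(N^{-3})$. Also $\mathcal Lv=\mathcal Lu=0$. Hence

$$\mathcal E(f,\tilde v)=N^{-1/2}\sum_j\langle f-u,\,G_j\sigma_j(\rho_j+\omega_j-\omega_{j-1})\rangle+o(N^{-2}).$$

By Lemma 2 and Eq. (6), the $\rho$ terms contribute at most $C_F\delta N^{-2}$. Sum the other terms by parts and use

$$N^{-1/2}(G_j\sigma_j-G_{j+1}\sigma_{j+1})=-2Q_jv+O(N^{-5/2})\quad\text{in }L^2.$$

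The errors total $O(N^{-5/2})$. Admissibility gives $\omega_jQ_jf=0$, so what remains is $2\sum_jI_j\langle Q_ju,Q_jv\rangle$. Since $\|Q_jv\|\le C_FN^{-3/2}$, replacing $I_j$ by $4J_*$ costs at most $C_F\delta N^{-2}$.

The exchange of $j$ and $j+1$ shifts $\eta_k$ by $N^{-1/2}(\sigma_j-\sigma_{j+1})d_{kj}$. Expand $F$ to second order. In the linear terms use that $e_k$ is a Neumann eigenfunction. In the quadratic terms use $(\sigma_j-\sigma_{j+1})^2=2-2\sigma_j\sigma_{j+1}$, whose fluctuating part is negligible by Eq. (6). The result is

$$2N^2\sum_jQ_jv=\mathcal AF+o(1)\quad\text{in }L^2,\tag{16}$$

which completes the proof. ∎

**Ground state in the scaling limit.** Let $f>0$ be the normalized ground state under the hypothesis of Theorem 2(ii). Write its energy (5) as $E_N/N^2$, and put $\mathsf e=N^2\mathcal E(f)$. The trial function 1 gives $E_N\le0$.

We have $|W|\le C(N+H_U)$ and $W_K\ge-CK$. Decompose $f=u+(f-u)$ and apply Eq. (4) and Lemmas 2 and 3(b):

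$$\langle f,Wf\rangle\ge-CK-(CK^{-1/2}+o(1))(1+\mathsf e)-C\sqrt{\mathsf e}.$$

Since $N^2D$ is bounded, a large fixed $K$ shows that $\mathsf e$ and $E_N$ are bounded. Thus

$$\|f-u\|\le C/N,\qquad\|u\|_*\le C.\tag{17}$$

Let $\gamma$ be the law of the limiting white noise, under which $\eta_1,\eta_2,\dots$ are independent standard normals. For each $K$, the polynomials of Lemma 3(d), with $\ell=L$, have bounded coefficients in $2K-1$ of the normalized interval sums. This holds because the Gram matrices of the monomials have nondegenerate limits.

A diagonal argument now gives a subsequence along which $E_N$ converges, and a unit vector $u_\infty\ge0$ in $L^2(\gamma)$, such that

$$\|u-F\|\to\|u_\infty-F\|_{L^2(\gamma)}\tag{18}$$

for every continuous, polynomially bounded function $F$ of finitely many linear statistics.

Test the eigenvalue equation against $\tilde v$ from Lemma 5. Equation (6) and Lemma 1 give $\|W\|_2\le C\sqrt N$ and $\|W\|_6\le CN$, so $\|W\|_4=o(N)$. Hence $\langle f,W\tilde v\rangle=\langle u,\bar Wv\rangle+o(1)$. Apply Lemma 3(b) and Eq. (16), and let $N\to\infty$ and then $\delta\to0$. For a constant $E$ independent of $F$ and $K$,

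$$\Big|\Big\langle u_\infty,\Big(\sum_{k=1}^K\mathsf h_k-E\Big)F\Big\rangle\Big|\le CK^{-1/2}\langle F,(1+\mathcal A)F\rangle^{1/2},\tag{19}$$

where $\mathsf h_k=k^2(\eta_k\partial_k-\partial_k^2)+\frac g4(\eta_k^2-1)$.

The oscillator $\mathsf h_k$ has eigenvalues $k^2[na_k-(a_k-1)^2/4]$, $n\ge0$, and ground state $\psi_k=a_k^{1/4}e^{-(a_k-1)\eta_k^2/4}$. Since $a_k-1=O(k^{-2})$, the product $\psi_g=\prod_k\psi_k$ converges and is almost surely positive. Together with its finite excitations it forms an orthonormal basis of $L^2(\gamma)$.

Insert the first $K$ factors of any basis vector into Eq. (19). The right side tends to zero, because $\sum_kk^2\|\psi_k'\|^2=\sum_kk^2(a_k-1)^2/(4a_k)<\infty$. So $u_\infty$ overlaps only basis vectors of energy $E$. By positivity it overlaps $\psi_g$, whose energy is nondegenerate. Therefore $u_\infty=\psi_g$, and Eq. (18) holds along the full sequence.

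**Entanglement in the scaling limit.** Convergence in norm does not by itself control the entropy. We first obtain the law of the levels and then bound its tails.

Let $\Lambda=\sqrt{\pi L/4}$. For $\phi$ with $\phi$ and $\phi'$ bounded, and a vector with Schmidt coefficients $s_i$, set

$$\mathcal T_\phi=\sum_is_i^2\,\phi\big(-\log(\Lambda s_i^2)\big).$$

By Mirsky's inequality, $\mathcal T_\phi$ is Lipschitz on bounded sets, uniformly in $L$. By Eq. (17) we may replace $\Psi$ with $\Phi\otimes u$. Its weights are $\lambda_\alpha$ times the weights of $u$ cut after spin $\ell_\alpha$. By Lemma 1(b, e), it suffices to treat cuts with $\ell-L$ fixed.

Put $z=4(\mathsf m-\ell/2)/\sqrt N$. Stirling's formula gives $\Lambda q_\ell(\mathsf m)\to e^{-z^2/2}$, locally uniformly. Given $z$, the two sides are independent, and their centred interval sums converge with all moments to Gaussians.

A fixed polynomial in these sums is a kernel of bounded rank. Its singular values are continuous functions of Gram matrices, so they converge to those of the limiting kernel, $s_i(z)$. Hence

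$$\mathcal T_\phi\to\int\frac{e^{-z^2/2}dz}{\sqrt{2\pi}}\sum_is_i(z)^2\,\phi\big(z^2/2-\log s_i(z)^2\big).\tag{20}$$

Both sides are Lipschitz. By Eq. (18), the limit (20) therefore extends to $u$, with the kernel $\psi_g$.

The measure $\psi_g^2d\gamma$ is Gaussian with inverse covariance ${\rm diag}(a_k)$. The variable $z$ tests the field against the function equal to $\pm1$ on the two halves. Its squared cosine coefficients are $8/(\pi k)^2$ for odd $k$ and zero otherwise, so $z$ has variance $\varsigma^2$.

Conditioning on $z$ shifts the mean and compresses the inverse covariance to functions with zero mean on each half. Reflection splits this compression into an even part $A_+$ and an odd part $A_-$. In the basis $2\cos\pi ls$ on $[0,\frac12]$, with $l=2,4,\dots$, we have $A_+={\rm diag}(a_l)$. The overlaps with the odd modes are $4k/[\pi(k^2-l^2)]$, up to signs that factorize. Thus $A_+^{-1/2}A_-A_+^{-1/2}$ is unitarily equivalent to $M$.

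The operators $A_\pm-1$ are compressions of ${\rm diag}(a_k-1)$. Hence $|\nu_j-1|\le Cg/j^2$, after ordering. This proves that Eq. (9) converges. With $\varsigma^2=1-\pi^2g/24+O(g^2)$ it also gives the small-$g$ expansion.

On each half, remove the mean by a shift, rescale by $A_+^{1/2}$, and diagonalize $M$. These operations act unitarily, because the shift is square integrable and $A_+-1$ is trace class. The normalized conditional state becomes a product of two-oscillator states $\exp[-\frac14(x_+^2+\nu_jx_-^2)]$, with $x_\pm=(x_{\rm left}\pm x_{\rm right})/\sqrt2$. Their Schmidt weights are $(1-\theta_j)\theta_j^k$ [18].

The squared norm of the unnormalized kernel is $\varsigma^{-1}e^{z^2/2-z^2/(2\varsigma^2)}$. Substitution in Eq. (20) proves Eq. (11).

It remains to show that $Y=\xi-\log\Lambda$ is uniformly integrable. Cuts outside $[N/4,3N/4]$ have exponentially small weight. Lemma 3(c), Eq. (17) and Mirsky's inequality then bound the largest weight by $CN^{-1/2}$. So $Y\ge-C$.

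For the upper tail, keep the first $e^{CK}$ charge levels, discarding those cuts. Replace $u$ by the polynomial of Lemma 3(d), and restrict to $|z|\le K$. Each step costs at most $C/K$ in norm, the last by Lemma 3(a).

At fixed $\mathsf m$ the polynomial has rank at most $(K^2+1)^K$. Thus $\Psi$ is within $C/K$ of a vector of rank $\sqrt N\,e^{CK\log K}$. For $K>N/4$ this is trivially true, since the dimension is at most $e^{CN}$. Consequently

$$\mathbb P(Y>y)\le CK^{-2}+Ce^{CK\log K-y}.$$

Taking $K=\lceil y^{2/3}\rceil$ gives the integrable bound $Cy^{-4/3}$. The mean of $Y$ therefore converges to the mean of Eq. (11), which is Eq. (10). This proves (ii).

**The spin chain.** Represent spin $i$ by the triplet of labels $2i-1,2i$. Up to a constant,

$$H_{\rm spin}=J\sum_i\sum_{a\in i,\;b\in i+1}Q_{ab}+\frac D2\sum_i\sigma_{2i-1}\sigma_{2i}.$$

On triplet states the first term has the form $4J\sum_j\|Q_ju\|^2$, which replaces Lemma 2. The second is $\frac D2\bar W$, and Eq. (13) holds with $w=1$.

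In Lemma 5 take $y_{2i-1}=y_{2i}=2i-\frac12$. Then $e_k(y_j)$ are the Neumann modes of the $L$-site chain. The expansion leading to Eq. (16) gives $N^2J\sum Q_{ab}\tilde v=4J\mathcal AF+o(1)$. The rest of the proof applies with $f=u$, which proves (iii). ∎

## Conclusions

At sufficiently strong but finite coupling, the two-component Bose–Hubbard chain reproduces the universal entanglement of the ferromagnet, both at the isotropic point and throughout the window $0\le D=O(L^{-2})$. Charge fluctuations add a constant to the entropy and rescale the crossover variable. The coefficient $\frac12$ and the function $\mathcal F$ are unchanged.

We have not identified why the data of Ref. [2] behave differently. Incomplete convergence is one possibility. Another is an occupation cutoff on each species, which breaks $SU(2)$. Equation (7) supplies an exact test at any size.

Our proof gives no numerical value of $U_0$ and no convergence rate in Eq. (10). Perturbation theory indicates $J_*\simeq4t^2/U$, which we neither prove nor use. Fixed $D>0$ lies outside the theorem. Matching to a $c=1$ conformal theory suggests $\mathcal F(g)\sim-\frac16\log g$ at large $g$, and we leave this open.

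## References

1. Kuklov, A. B. & Svistunov, B. V. *Phys. Rev. Lett.* **90**, 100401 (2003); Altman, E., Hofstetter, W., Demler, E. & Lukin, M. D. *New J. Phys.* **5**, 113 (2003).
2. Morera, I., Polls, A. & Juliá-Díaz, B. arXiv:1902.01114 (2019).
3. Popkov, V. & Salerno, M. *Phys. Rev. A* **71**, 012301 (2005); Castro-Alvaredo, O. A. & Doyon, B. *J. Stat. Mech.* P02001 (2011).
4. Alba, V., Haque, M. & Läuchli, A. M. *J. Stat. Mech.* P08011 (2012); Chen, P. *et al.* *J. Stat. Mech.* P10007 (2013).
5. Frérot, I. & Roscilde, T. arXiv:1506.00545; Sánchez-Kuntz, N. & Floerchinger, S. arXiv:2011.11076.
6. Appert-Rolland, C., Derrida, B., Lecomte, V. & van Wijland, F. *Phys. Rev. E* **78**, 021122 (2008); Lecomte, V., Garrahan, J. P. & van Wijland, F. arXiv:1203.1600.
7. Correggi, M., Giuliani, A. & Seiringer, R. *Commun. Math. Phys.* **339**, 279 (2015); Napiórkowski, M. & Seiringer, R. *Lett. Math. Phys.* **111**, 31 (2021); Kwaśnicki, M., Napiórkowski, M., Petrat, S. & Pietruszka, M. arXiv:2610.17883.
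8. Kim, D. & Kuwahara, T. arXiv:2411.02157.
9. Ogata, M. & Shiba, H. *Phys. Rev. B* **41**, 2326 (1990).
10. Mirsky, L. *Quart. J. Math.* **11**, 50 (1960).
11. Hoeffding, W. *Ann. Math. Stat.* **22**, 558 (1951); *J. Am. Stat. Assoc.* **58**, 13 (1963).
12. Eisenberg, E. & Lieb, E. H. *Phys. Rev. Lett.* **89**, 220403 (2002).
13. Fernández, R., Fröhlich, J. & Ueltschi, D. *Commun. Math. Phys.* **266**, 777 (2006).
14. van den Berg, J. *Commun. Math. Phys.* **152**, 161 (1993).
15. Hastings, M. B. arXiv:1506.08883.
16. Gonçalves, P. & Jara, M. *Arch. Ration. Mech. Anal.* **212**, 597 (2014).
17. Kipnis, C. & Varadhan, S. R. S. *Commun. Math. Phys.* **104**, 1 (1986); Quastel, J. *Commun. Pure Appl. Math.* **45**, 623 (1992).
18. Srednicki, M. *Phys. Rev. Lett.* **71**, 666 (1993).
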